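\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\boldsymbol\nabla}
\newcommand{\chib}{\underline\chi}
\newcommand{\thb}{\underline\theta}
\newcommand{\sib}{\underline\sigma}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cone}{\mathscr C}
\newcommand{\scri}{\mathscr I^+}
\newcommand{\js}{\langle s\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rg}{\mathring\gamma}
\newcommand{\rn}{\mathring\nabla}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\TS}{TS}

\title{On the positivity and the loss of mass of light cones\\
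with a cosmological constant $\Lambda\ge0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a mass for light cones in vacuum spacetimes with $\Lambda\ge0$.
It is finite without renormalisation, it is positive unless the cone is
shear-free, and it equals the Trautman-Bondi mass when $\Lambda=0$. We prove
that it decreases in retarded time, in the full nonlinear theory, whenever the
data on the cone satisfy a scale-invariant smallness condition. For linearised
fields we show that the renormalised canonical energy of Chru\'sciel, Hoque,
Maliborski and Smo{\l}ka is the difference of two non-negative, non-increasing
functionals.
\end{abstract}

\tableofcontents

\section{Introduction}

The Trautman-Bondi mass owes its usefulness to two properties: it is positive,
and radiation can only decrease it. It is natural to ask whether a quantity with
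both properties exists when $\Lambda=3\alpha^2>0$. In \cite{CHMS,CHS}
Chru\'sciel, Hoque, Maliborski and Smo{\l}ka studied the canonical energy of
linearised fields on light cones in de Sitter spacetime. This energy diverges.
They extracted from it a finite part $\hat E_c$ and found its flux, but neither
has a sign. Our purpose is to give a finite, positive and decreasing replacement,
and to do so for the nonlinear Einstein equations.

We begin, in Section~\ref{s2}, with the geometry of a family of light cones
$\cone_u$ issued from a timelike curve.

In Section~\ref{s3} we consider the manifestly positive integral $E$ which, by a
theorem of Chru\'sciel and Paetz \cite{CP}, gives the Trautman-Bondi mass of a
light cone when $\Lambda=0$. We keep this integral unchanged for $\Lambda>0$, and
derive an exact formula for $dE/du$, valid for fields of any strength
(Proposition~\ref{Pflux}).

Section~\ref{s4} contains our main result, Theorem~\ref{Tmain}. There is a second
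explicit integral $D\ge0$ over the cone such that $M=E+\alpha D$ satisfies
\begin{equation}\label{intro}
 \frac{dM}{du}\le-\mathcal F-\frac\alpha2M\le0
\end{equation}
for all sufficiently small data. Here $\mathcal F$ is the integral of a sum of
squares over the sphere at infinity, and reduces to the Bondi flux when
$\Lambda=0$. The smallness threshold does not degenerate as $\Lambda\to0$, and the
coefficient of $D$ can be made as small as desired by lowering the threshold. No
symmetry, multipole truncation or restriction on incoming radiation is imposed. The
theorem applies, for all future retarded times, to small perturbations of de Sitter
spacetime. It also applies, at late retarded times, to every vacuum spacetime with
a smooth spacelike $\scri$ (Corollary~\ref{Cglobal}).

In Section~\ref{s5} we return to linearised fields. There $E$ decreases by itself,
and $\hat E_c=E-\alpha^2G$, where $G$ is likewise non-negative and decreasing. We
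also show that no boundary term can make $\hat E_c$ non-negative. This explains why
$M$ is an integral over the cone rather than a charge at $\scri$.

Let us compare this with what is known. Chru\'sciel and Ifsits \cite{CI} extended
the identity of \cite{CP} to $\Lambda\ne0$; their mass contains a renormalised
volume, of no definite sign. Nonlinear flux formulae at $\scri$ can be found in
\cite{CFR,KL,BBP}. These fluxes have no manifest sign, and Bonga, Bunster and
P\'erez \cite{BBP} report that they could not implement the requirement of
decreasing mass in the nonlinear theory. Decreasing charges have been obtained for
retarded linearised quadrupole fields \cite{BBP,CHK} and for Robinson-Trautman
metrics \cite{PST}. Positive masses have been constructed by spinorial methods in
\cite{KT,ST}. The area of the cosmological event horizon is monotone \cite{MKNI},
but it does not see the part of the cone beyond the horizon. We are not aware of
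an earlier inequality such as \eqref{intro} for an open set of solutions with
$\Lambda>0$. Related results on linear fields are in \cite{ABK,CS,HSV}.

Several of our tools are borrowed. The field $\psi$ below is a nonlinear version of
the Regge-Wheeler variable, compare \cite{Jez,DHR}. The weights in $E$, $D$ and $G$
are those of the $r^p$-estimates of Dafermos and Rodnianski \cite{DR}. That
positivity for $\Lambda>0$ should be sought with conformal Killing vectors, to which
these weights correspond in the linear theory, is the idea of \cite{KT}.

We do not prove monotonicity for large data, and we do not consider matter fields
or black holes.

\section{Families of light cones}\label{s2}

\subsection{General formalism}

Let $\bg$ be a smooth four-dimensional Lorentzian metric with
$\mathrm{Ric}=\Lambda\bg$, where $\Lambda=3\alpha^2$, $\alpha\ge0$. Let $p(u)$ be a
future directed timelike curve parameterised by proper time, and let $e_i(u)$ be an
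orthonormal frame of $\dot p^\perp$. Given a smooth function $\Omega(u,x)>0$, with
$x\in S^2$, we use the coordinates
\begin{equation}\label{exp}
 (u,s,x)\mapsto\exp_{p(u)}\big(s\,\Omega\,(\dot p+x^ie_i)\big)\,.
\end{equation}
The function $\Omega$ fixes the scale of the affine parameter $s$, and will be called
a \emph{normalisation}. We write $\cone_u$ for the cone with vertex $p(u)$, and
$g=s^2\gamma$ for the metric induced on the spheres $S_s$ of constant $u$ and $s$.
Throughout we assume:
\begin{itemize}
\item[H1.] The map \eqref{exp} is defined for all $s\ge0$, and $\gamma$ is a family of
Riemannian metrics on $S^2$ which is smooth in $u$ and in $(1+s)^{-1}\in[0,1]$.
\end{itemize}
This condition does not depend upon $\Omega$. It says that the cones reach infinity
smoothly and without conjugate points. We set $q=\gamma|_{s=\infty}$, and define
$r>0$ by writing the area form of $g$ as $dA=r^2d\mu_q$.

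Let $L=\partial_s$, and let $N$ be the null normal to $S_s$ with $\bg(L,N)=-1$. For
$X$, $X'$ tangent to $S_s$ put
\[
 \chi(X,X')=\bg(\bn_XL,X')\,,\quad \chib(X,X')=\bg(\bn_XN,X')\,,\quad
 \zeta(X)=\bg(\bn_XL,N)\,.
\]
We decompose $\chi=\sigma+\frac12\theta g$ and $\chib=\sib+\frac12\thb g$ into
trace-free parts and traces, so that $\theta=2\partial_sr/r$. The symbols $\nabla$ and
$K$ denote the connection and the Gauss curvature of $g$, and $\TS$ is the trace-free
symmetric part. The operators $\nabla_L$ and $\nabla_Y$ are spacetime covariant
derivatives projected to $S_s$, and a prime stands for $\nabla_L$. Here $Y$ is the
part of $\partial_u$ normal to the spheres:
\[
 \partial_u=Y+Z\,,\qquad Y=\Omega N+fL\,,\qquad Z\ \text{tangent to}\ S_s\,.
\]
The $u$-derivative of an integral over $S_s$ can be calculated using $\Lie_Y$.

The null structure equations (cf.\ \cite{CK} and Appendix~\ref{app}) read
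\begin{align}
 r''&=-\tfrac12|\sigma|^2r\,,\label{er}\\
 \zeta'+\tfrac32\theta\zeta+\sigma\zeta&=\Div\sigma-\tfrac12\nabla\theta\,,\label{ez}\\
 \thb'+\theta\thb&=-K-\Div\zeta+|\zeta|^2+\Lambda\,,\label{et}\\
 \sib'+\tfrac12\theta\sib+\tfrac12\thb\sigma&=\TS[-\nabla\zeta+\zeta\otimes\zeta]\,,\label{es}\\
 f''&=-\Omega\big(K+\tfrac12\theta\thb-\sigma\cdot\sib\big)
       +3\Omega|\zeta|^2+2\zeta\cdot\nabla\Omega\,.\label{ef}
\end{align}
Further, $\Lie_LZ=2\Omega\zeta+\nabla\Omega$ and $\Lie_Yg=2\Omega\chib+2f\chi$, while
\begin{align}
 \Lie_Y\zeta&=f\Lie_L\zeta+\chi\nabla f-\nabla f'
   -\Omega\big(\thb\zeta+\Div\sib-\tfrac12\nabla\thb\big)-\chib\nabla\Omega\,,\label{Yz}\\
 Y\thb&=f\thb'-f'\thb-\Omega\big(\tfrac12\thb^2+|\sib|^2\big)
   +\Delta f-2\zeta\cdot\nabla f\,.\label{Yt}
\end{align}
On a cone on which $\Omega\equiv1$ we also have
\begin{equation}\label{Ys}
 \nabla_Y\sigma=(f\sigma)'-\tfrac12\thb\sigma-\tfrac12\theta\sib
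   +\TS[\nabla\zeta+\zeta\otimes\zeta]\,.
\end{equation}

Near the vertex $\sigma$, $\zeta$ and $\theta-2/s$ are $O(s)$, while $s\chib$, $f$ and
$f'$ are bounded. If $\Omega\equiv1$ on the cone, then $s\sib\to0$ and
$f\to\frac12$, and $\gamma$ tends to the unit round metric $\rg$.

\subsection{Large $s$}\label{slarge}

Limits of tensors as $s\to\infty$ are taken in orthonormal frames which are parallel
along $L$, and are viewed as tensors on $(S^2,q)$. By H1, \eqref{er} and \eqref{ez}
we have $r'=1+O(s^{-2})$, and the limits
\[
 \sigma_\infty=\lim s^2\sigma\,,\qquad \zeta_\infty=\lim s^2\zeta
\]
exist. The decay rates of $\sigma$ and $\zeta$ are preserved by $\partial_u$ and by
$s\nabla$.

For given $g$, Equations \eqref{et}--\eqref{ef} are affine in $(\chib,f,\Lambda)$. We
isolate the part proportional to $\Lambda$ by defining
$\chib_1=\sib_1+\frac12wg$ and $\varphi$ through
\begin{equation}\label{one}
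 w=\frac1{r^2}\int_0^sr^2\,,\qquad
 \sib_1=-\frac1{2r}\int_0^srw\,\sigma\,,\qquad
 \varphi''=-\tfrac12\theta w+\sigma\cdot\sib_1\,,
\end{equation}
where tensors are integrated in a parallel frame. Then $w=r/3+O(s^{-1})$,
$\sib_1\to-\sigma_\infty/6$ and $(\varphi'+r/3)'=O(s^{-2})$. We may therefore fix
$\varphi$ by requiring $\varphi(0)=0$ and $\varphi'+r/3\to0$ at infinity. This gives
$\varphi=-r^2/6+O(\ln s)$.

Now write
\begin{equation}\label{split}
 \chib=\chib_0+\Lambda\chib_1\,,\qquad f=f_0+\Lambda\Omega\varphi+ks\,,\qquad k=k(u,x)\,.
\end{equation}
The pair $(\chib_0,f_0)$ solves \eqref{et}--\eqref{ef} with $\Lambda$ replaced by zero.
Integrating these equations in turn, with $K_q$ the curvature of $q$, we find
\[
 r^2\thb_0=-K_qs+O(\ln s)\,,\qquad (r\sib_0)'=O(s^{-2})\,,\qquad f_0''=O(s^{-3}\ln s)\,.
\]
We fix $k$ by requiring $f_0'\to0$. Then $f_0'=O(s^{-2}\ln s)$, and $f_0$ has a limit
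$f_\infty$. We set
\[
 \mathcal N:=\lim_{s\to\infty}r\sib_0\,.
\]
It follows that $\Omega\chib+f\chi\to kq-\alpha^2\Omega\sigma_\infty$. The coordinate
components of $Z$ have a limit $Z_\infty$, and with $Y_\infty=\partial_u-Z_\infty$ we
obtain
\begin{equation}\label{qdot}
 \Lie_{Y_\infty}q=2kq-2\alpha^2\Omega\,\sigma_\infty\,.
\end{equation}

\subsection{Rigid Bondi normalisations}\label{srigid}

Suppose that $\Omega$ is replaced by $a\Omega$. Then $s\mapsto s/a$ and $L\mapsto aL$.
The tangents to the spheres become $X+sX(\ln a)L$, and $aN$ changes by $s\nabla\ln a$
modulo $L$. The components of $Z$ change by $O(s^{-1})$, so $Y_\infty$ is unchanged.
Hence, at a given spacetime point,
\begin{equation}\label{resc}
 \sigma\mapsto a\sigma\,,\quad \zeta\mapsto\zeta+(s\chi-g)\nabla\ln a\,,\quad
 q\mapsto a^2q\,,\quad k\mapsto k+Y_\infty(\ln a)\,.
\end{equation}

We call $\Omega$ a \emph{Bondi normalisation} if $K_q=1$. By the uniformisation theorem
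these exist, and at each $u$ they form a three-dimensional hyperbolic space. They
correspond to the choices of a time direction at infinity. Differentiating $K_q=1$
with the help of \eqref{qdot} gives
\begin{equation}\label{kell}
 (\Delta_q+2)k=-\alpha^2\Div_q\Div_q(\Omega\sigma_\infty)\,,
\end{equation}
and in particular $\int k\,d\mu_q=0$. The part of $k$ left free by \eqref{kell} is the
rate at which the time direction is boosted. As in the rigid transport condition of
\cite{CHMS}, we remove it:
\begin{itemize}
\item[H2.] $K_q=1$, and $k$ is $L^2(q)$-orthogonal to the kernel of $\Delta_q+2$.
\end{itemize}
The variations of $\ln a$ which preserve $K_q=1$ are exactly the elements of this
kernel. By \eqref{resc}, H2 is therefore a first order ODE on hyperbolic space, and any
Bondi normalisation on one cone extends uniquely to one satisfying H2 on nearby cones.
When $\Lambda=0$ this is the usual constant Bondi frame, $\Omega\,du$ is the increment
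of Bondi time, and $2\mathcal N$ is the news tensor.

\section{The energy and its flux}\label{s3}

\subsection{The functionals $E$, $D$ and $G$}

Set
\[
 \psi:=\frac1s\int_0^st^2\sigma\,dt\,,\qquad\text{so that}\qquad \psi'=s\sigma-\frac\psi s\,.
\]
For large $s$ we have $\psi\to\sigma_\infty$ and $\psi'=O(s^{-2}\ln s)$, with the same
bound for $\partial_u\psi'$. In a Bondi normalisation we define
\begin{gather}
 E:=\frac1{8\pi}\int_{\cone_u}\Big(|\zeta|^2+\frac s{2r}|\sigma|^2\Big)dA\,ds\,,\label{E}\\
 D:=\frac1{8\pi}\int_{\cone_u}|\psi'|^2\,dA\,\frac{ds}s\,,\qquad
 G:=\frac1{16\pi}\int_{\cone_u}|\psi'|^2\,dA\,ds\,,\label{DG}\\
 \mathcal F:=\frac1{8\pi}\int_{S^2}\Omega\Big(|\mathcal N|^2
   +\frac{\alpha^2}2\big(|\sigma_\infty|^2+|\zeta_\infty|^2\big)\Big)d\mu_q\,.\label{F}
\end{gather}
The integrals over $\cone_u$ converge, and can be differentiated in $u$ under the
integral sign. When $\Lambda=0$, $E$ is the Trautman-Bondi mass
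\cite[Equation~(31)]{CP}. By \eqref{resc} the field $\psi'$ does not depend upon the
normalisation. Thus $D$ can be calculated with any $\Omega$, Bondi or not.

\subsection{$dE/du$}

Equation \eqref{er} gives $(r-sr')'=\frac12sr|\sigma|^2$. Hence $r=s+r_*+O(s^{-1})$,
with $r_*=\frac12\int_0^\infty sr|\sigma|^2ds$. The shear term in $8\pi E$ is therefore
\[
 \int r_*\,d\mu_q=\lim_{s\to\infty}\frac1{2s}\Big(\int_{S_s}dA-4\pi s^2\Big)\,,
\]
and by H1 the limit commutes with $\partial_u$. Using \eqref{Yz} we obtain
$8\pi\,dE/du=J[\chib,f]$, where
\begin{align*}
 J[\chib,f]&:=\lim_{R\to\infty}\Big(\int_0^RI[\chib,f]\,ds
    +\frac1{2R}\int_{S_R}(\Omega\thb+f\theta)\,dA\Big)\,,\\
 I[\chib,f]&:=\int_{S_s}f\,\Lie_L\big(|\zeta|^2dA\big)
  +2\int_{S_s}\zeta\cdot\Big(\chi\nabla f-\nabla f'-\chib\nabla\Omega\\
 &\hspace{5cm}-\Omega\big(\thb\zeta+\sib\zeta+\Div\sib-\tfrac12\nabla\thb\big)\Big)dA\,.
\end{align*}
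This is linear in $(\chib,f)$, so the three parts of \eqref{split} can be handled
separately.

\subsubsection{The $\Lambda$-independent part}

Let
\[
 B[\chib,f]:=\int_{S_s}\Big(\Omega\big(\tfrac12\thb^2-|\sib|^2\big)-f'\thb
    +f\big(-K+\Div\zeta+|\zeta|^2\big)\Big)dA\,.
\]
We claim that $\partial_sB[\chib_0,f_0]=I[\chib_0,f_0]$. We omit the index $0$ while
checking this. Integration by parts on $S_s$ gives
\begin{multline}\label{I0}
 I=\int f\,\Lie_L\big(|\zeta|^2dA\big)+\int\Big(2\chi(\zeta,\nabla f)+2f'\Div\zeta
   +2\Omega\,\sib\cdot(\nabla\zeta-\zeta\otimes\zeta)\\
   -\thb\big(\Omega\Div\zeta+2\Omega|\zeta|^2+2\zeta\cdot\nabla\Omega\big)\Big)dA\,.
\end{multline}
Put $\Sigma=-K-\Div\zeta+|\zeta|^2$. From \eqref{ez}--\eqref{es} with $\Lambda=0$, and
from the variation formula $\Lie_L(K\,dA)=\Div(\Div\chi-\nabla\theta)\,dA$, we have
\begin{align*}
 \Lie_L\big((\tfrac12\thb^2-|\sib|^2)dA\big)
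  &=\big(\thb(\Sigma-\tfrac12\theta\thb+\sigma\cdot\sib)
     +2\sib\cdot(\nabla\zeta-\zeta\otimes\zeta)\big)dA\,,\\
 \Lie_L(f'\thb\,dA)&=(f''\thb+f'\Sigma)\,dA\,,\\
 \Lie_L\big((\Div\zeta-K)dA\big)&=-2\Div(\chi\zeta)\,dA\,.
\end{align*}
Inserting these into $\partial_sB$, and eliminating $f''$ by \eqref{ef}, gives
\eqref{I0}.

Next, $B[\chib_0,f_0]$ tends to zero at the vertex. Indeed, for the actual pair
$(\chib,f)$, Equations \eqref{Yt} and \eqref{et} and the Gauss-Bonnet theorem give
\[
 B[\chib,f]+\Lambda\int_{S_s}f\,dA=\partial_u\int_{S_s}\thb\,dA
  =\partial_u\int_0^s\!\!\int_{S_t}\big(|\zeta|^2+\Lambda\big)dA\,dt\,,
\]
which tends to zero with $s$, while $B[\chib,f]-B[\chib_0,f_0]=O(s)$.

By Section~\ref{slarge}, $B[\chib_0,f_0]$ tends to
$\int(\frac12\Omega-\Omega|\mathcal N|^2-f_\infty)d\mu_q$ at infinity. The boundary term
in $J$ tends to $\int(f_\infty-\frac12\Omega)d\mu_q$. Thus
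\begin{equation}\label{J0}
 J[\chib_0,f_0]=-\int\Omega|\mathcal N|^2d\mu_q\,.
\end{equation}

\subsubsection{The part proportional to $\Lambda$}

Define
\begin{align*}
 b&:=\tfrac12rw+\varphi r'\,,&
 W&:=\tfrac12w\zeta+\Div\sib_1-\tfrac12\nabla w+\nabla\varphi'-\chi\nabla\varphi\,,\\
 T&:=\varphi\chi-\chib_1-\varphi'g\,,&
 U&:=\big(\tfrac12r^2\varphi'-rb\big)\sigma-rr'\sib_1+\tfrac16s^2\psi'\,.
\end{align*}
We integrate the first term of $I$ by parts in $s$. Since
$\varphi r^2|\zeta|^2\to-\frac16|\zeta_\infty|^2$, this leads to
\begin{multline}\label{J1a}
 \int_0^\infty I[\chib_1,\Omega\varphi]\,ds=-\frac16\int\Omega|\zeta_\infty|^2d\mu_q\\
 +\int_{\cone_u}\Big(2T(\zeta,\nabla\Omega)
  -\Omega\big((\varphi'+w)|\zeta|^2+2\sib_1(\zeta,\zeta)+2\zeta\cdot W\big)\Big)dA\,ds\,.
\end{multline}
The boundary term in $J[\chib_1,\Omega\varphi]$ is $\int\Omega\lim b\,d\mu_q$. To
calculate the limit let
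\[
 Q:=rr'w-\tfrac12r^2+\varphi r'^2-\varphi'rr'\,,
\]
which vanishes at the vertex. Equations \eqref{er} and \eqref{one} imply
\[
 -r^2(b/r)'=Q+\tfrac12\varphi r^2|\sigma|^2\,,\qquad
 Q'=\sigma\cdot U-\tfrac16s^2\sigma\cdot\psi'\,.
\]
We have $b/r\to0$, so $b$ has the same limit as $-r^2(b/r)'$. Using
$s^2\sigma=s\psi'+\psi$ and $\varphi r^2|\sigma|^2\to-\frac16|\sigma_\infty|^2$ we
conclude that
\begin{equation}\label{J1b}
 \lim_{s\to\infty}b=-\frac16|\sigma_\infty|^2-\frac16\int_0^\infty s|\psi'|^2ds
   +\int_0^\infty\sigma\cdot U\,ds\,.
\end{equation}
The last integral converges because $U=O(\ln s)$.

\subsubsection{The rescaling part}

Integrating again by parts in $s$, and using $\int k\,d\mu_q=0$ in the boundary term,
we find
\begin{equation}\label{Jk}
 J[0,ks]=\int_{\cone_u}\big(2(s\chi-g)(\zeta,\nabla k)-k|\zeta|^2\big)dA\,ds
   +\int kr_*\,d\mu_q\,.
\end{equation}
The improper integral in \eqref{J1a} converges, since all the other contributions to
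$dE/du$ do. Collecting \eqref{J0}--\eqref{Jk} we arrive at:

\begin{proposition}\label{Pflux}
Under {\rm H1}, in any Bondi normalisation,
\begin{equation}\label{flux}
 \frac{dE}{du}=-\mathcal F
  -\frac{\alpha^2}{16\pi}\int_{\cone_u}\Omega\,s|\psi'|^2\,ds\,d\mu_q+\mathcal R\,,
\end{equation}
where
\begin{align}
 8\pi\mathcal R={}&\Lambda\int_{\cone_u}\Big(2T(\zeta,\nabla\Omega)
  -\Omega\big((\varphi'+w)|\zeta|^2+2\sib_1(\zeta,\zeta)+2\zeta\cdot W
   -r^{-2}\sigma\cdot U\big)\Big)dA\,ds\nonumber\\
 &+\int_{\cone_u}\Big(2(s\chi-g)(\zeta,\nabla k)
   +k\big(\tfrac s{2r}|\sigma|^2-|\zeta|^2\big)\Big)dA\,ds\,.\label{R}
\end{align}
\end{proposition}

\section{The mass-loss inequality}\label{s4}

We will see that $\mathcal R$ is of third order in the field. It involves $\zeta$, and
thus angular derivatives of the shear, which the volume term in \eqref{flux} does not
control. The missing control will be provided by $dD/du$.

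Let $\gamma^{(1)}$ denote the metric $\gamma$ calculated with $\Omega\equiv1$. Our
smallness condition, which concerns one cone at a time, is:
\begin{itemize}
\item[H3.] The Bondi normalisation satisfies $\|\ln\Omega\|_{C^2(\rg)}\le\eps$, and there
is a length $\ell>0$ with $\alpha\ell\le1$ such that
\[
 \big|(s\partial_s)^i\rn^j\partial_s\gamma^{(1)}\big|_{\rg}\le\frac{\eps\,\ell}{(\ell+s)^2}\,,
 \qquad i+j\le2\,.
\]
\end{itemize}
Here $\rn$ is the connection of $\rg$. One can think of $\eps$ as the amplitude of the
waves, and of $\ell$ as the size of the region where they are concentrated.

\begin{theorem}\label{Tmain}
There exist absolute constants $\eps_0>0$ and $C$ with the following property. Consider
a family of light cones satisfying {\rm H1} and {\rm H2} in a vacuum spacetime with
$\Lambda=3\alpha^2\ge0$. At every $u$ at which {\rm H3} holds with $\eps\le\eps_0$,
\begin{align}
 \Big|\frac{dE}{du}+\mathcal F+\frac{\alpha^2}2D\Big|&\le C\eps\,\alpha\,(E+\alpha^2G)\,,\label{TE}\\
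 \Big|\frac{dD}{du}+E+\alpha^2G\Big|&\le C\eps\,(E+\alpha^2G)\,.\label{TD}
\end{align}
If $0<\nu\le1$ and moreover $\eps\le\nu/(4C)$, the mass $M_\nu:=E+\nu\alpha D$ satisfies
\begin{equation}\label{TM}
 \frac{dM_\nu}{du}\le-\mathcal F-\frac{\nu\alpha}2M_\nu\,.
\end{equation}
For data of any size $M_\nu\ge0$, with equality if and only if $g=s^2q$ on $\cone_u$, as
on a light cone of de Sitter or Minkowski spacetime.
\end{theorem}

The last statement is immediate. If $M_\nu=0$ then $\sigma=0$, and \eqref{er} gives
$r=s$. Conversely, if $g=s^2q$ then $\sigma=0$, and \eqref{ez} gives $\zeta=0$. Next,
\eqref{TE} and \eqref{TD} imply
\[
 \frac{dM_\nu}{du}\le-\mathcal F-\frac{\alpha^2}2D-\frac{\nu\alpha}2(E+\alpha^2G)\,,
\]
and \eqref{TM} follows because $\nu^2\le1$. It remains to prove \eqref{TE} and
\eqref{TD}.

\subsection{Estimates along the cone}

Rescaling $\bg$ by a constant, we may assume $\ell=1$ and $\alpha\le1$. All constants
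implicit in $\lesssim$ and $O(\cdot)$ are absolute until the end of the proof. We write
$\js=1+s$ and $|F|_1=|F|+|s\nabla F|$.

In the Bondi normalisation $\gamma(s,x)=\Omega^2\gamma^{(1)}(\Omega s,x)$. So, both in
this normalisation and for $\Omega\equiv1$, H3 gives $\|\gamma-\rg\|_{C^2}\lesssim\eps$
and
\begin{equation}\label{basic}
 |(s\nabla)^j\sigma|+|(s\nabla)^j(\theta-2/s)|\lesssim\eps\js^{-2}\,,\qquad j\le2\,.
\end{equation}
The estimates of this subsection hold in either normalisation. Set
\[
 dv=s^{-2}dA\,ds\,,\qquad \|F\|^2=\int_{\cone_u}|F|^2dv\,,\qquad
 P=\|s\sigma\|^2+\|s\zeta\|^2\,.
\]
We call $F$ \emph{negligible} if $\|F\|\lesssim\eps\sqrt P$, and write $F_1\doteq F_2$
when $F_1-F_2$ is negligible. As $dv=(1+O(\eps))\,d\mu_q\,ds$, Hardy's inequality shows
that the operators
\[
 HF(s)=\frac1s\int_0^s|F|\,dt\,,\qquad H^*F(s)=\int_s^\infty|F|\,\frac{dt}t
\]
are bounded for the norm $\|\cdot\|$. In particular they preserve negligibility.

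\begin{lemma}\label{L}
\begin{enumerate}
\item[(a)] Pointwise,
\begin{gather*}
 |r-s|_1+|w-\tfrac s3|_1\lesssim\frac{\eps s}{\js}\,,\qquad
 |r'-1|_1+|\zeta|_1\lesssim\frac\eps{\js^2}\,,\\
 |\psi|_1+|\sib_1|_1\lesssim\frac{\eps s^2}{\js^2}\,,\qquad
 |\varphi'+\tfrac s3|+s^{-1}|\varphi+\tfrac{s^2}6|\lesssim\eps\,.
\end{gather*}
\item[(b)] We have $\|\psi/s\|+\|\sib_1/s\|+\|\psi'\|\lesssim\sqrt P$. The following
fields are negligible:
\begin{gather*}
 \js|r'-1|_1\,,\quad s^{-1}|r-s|_1\,,\quad |s\theta-2|_1\,,\quad
 s^{-1}\js|w-\tfrac r3|_1\,,\\
 |\varphi'+\tfrac r3|_1\,,\quad s^{-1}|\varphi+\tfrac{r^2}6|_1\,,\quad 6\sib_1+\psi\,.
\end{gather*}
\item[(c)] $\Div\psi\doteq s\zeta$ \ and \ $s\,(6\Div\sib_1+s\zeta-\nabla r)\doteq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tensor field $\Theta$ on the spheres, with $*$ denoting contractions,
\begin{equation}\label{comm}
 (r\nabla\Theta)'=r\nabla\Theta'+\sigma*r\nabla\Theta+r\nabla\chi*\Theta\,.
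\end{equation}
By \eqref{basic} and Gronwall's lemma, $|\Theta|_1\lesssim\int_0^s|\Theta'|_1$ whenever
$|\Theta|_1$ vanishes at the vertex. Equations \eqref{er} and \eqref{one} give
\begin{equation}\label{ids}
\begin{aligned}
 r'-1&=\frac12\int_s^\infty r|\sigma|^2\,,&
 r-s&=\int_0^s(r'-1)\,,\\
 w-\frac r3&=-\frac1{r^2}\int_0^sr^2(r'-1)\,,&
 \varphi'+\frac r3&=\int_s^\infty\Big(\frac{r'}r\big(w-\frac r3\big)-\sigma\cdot\sib_1\Big)\,,\\
 s\theta-2&=\frac2r\big(s(r'-1)-(r-s)\big)\,,\quad&
 \varphi+\frac{r^2}6&=\int_0^s\Big(\varphi'+\frac r3+\frac r3(r'-1)\Big)\,.
\end{aligned}
\end{equation}

(a) We know that $|r/s-1|_1\lesssim\eps$. Inserting \eqref{basic} into \eqref{ids} gives
the bounds on $r'$, $r$ and $w$. Those on $\psi$ and $\sib_1$ then follow from their
definitions, and those on $\varphi$ from \eqref{ids}. For $\zeta$ we apply Gronwall's
lemma to \eqref{ez}, written as
$(r^3\zeta)'=r^3(\Div\sigma-\frac12\nabla\theta-\sigma\zeta)$.

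(b) Let $\mu=s|\sigma|$, so that $\|\mu\|\le\sqrt P$. The first claim follows from
$|\psi|+|\sib_1|\lesssim sH\mu$. In each quadratic term of \eqref{ids} we bound pointwise
the factor which carries the angular derivative, if any. This gives
\[
 \js|r'-1|_1\lesssim\eps H^*\mu\,,\qquad s|\sigma\cdot\sib_1|_1\lesssim\eps(\mu+H\mu)\,.
\]
Applying $H$ and $H^*$ in \eqref{ids} shows, one after the other, that the first six
fields are negligible. Finally $|3rw-s^2|\lesssim\eps s$, whence
$|6\sib_1+\psi|\lesssim\eps H\mu$.

(c) Let $(\Theta,m)$ be either $(s\psi,s^2)$ or $(-6r\sib_1,3rw)$. In both cases
$\Theta'=m\sigma$, $|\nabla m|\lesssim\eps s/\js$ and $(m-r^2)/s^2\doteq0$. Set
\[
 \Xi=r\Div\Theta-r^3\zeta+r^2\nabla r\,.
\]
Using \eqref{ez}, \eqref{comm} and $\frac12r^3\nabla\theta=r^2\nabla r'-rr'\nabla r$ one
finds
\[
 \Xi'=r(m-r^2)\Div\sigma+2r^2\nabla r'+r\sigma\big(\nabla m+r^2\zeta-r\nabla r\big)
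   +\sigma*r\nabla\Theta+r\nabla\chi*\Theta\,.
\]
After multiplication by $\js/s$, the five terms are bounded by multiples of
$|m-r^2|/s^2$, $\js|r'-1|_1$, $\eps\mu$, $\eps\mu$ and $\eps H\mu$ respectively. Hence
$\js s^{-1}\Xi'\doteq0$. As $\js/s$ decreases,
$\js s^{-2}|\Xi|\le H(\js s^{-1}\Xi')\doteq0$.

The first choice of $\Theta$ gives the first claim, since $\nabla r\doteq0$. The second
choice gives the second claim, since $\sib_1\nabla r\doteq0$ and $s(r-s)\zeta\doteq0$.
\end{proof}

\subsection{Proof of \eqref{TE}}

We work in the Bondi normalisation, where
\begin{equation}\label{norms}
 8\pi E=(1+O(\eps))\big(\|s\zeta\|^2+\tfrac12\|s\sigma\|^2\big)\,,\qquad
 8\pi G=\tfrac12\|s\psi'\|^2\,.
\end{equation}
By Lemma~\ref{L}(a) and (b),
\[
 3sw\zeta\doteq s^2\zeta\,,\qquad 3s\nabla w\doteq s\nabla r\,,\qquad
 3s\nabla\varphi'\doteq-s\nabla r\,,\qquad
 3s\chi\nabla\varphi\doteq-s(r'+r\sigma)\nabla r\doteq-s\nabla r\,.
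\]
Therefore $6sW\doteq s(s\zeta+6\Div\sib_1-\nabla r)$, which is negligible by (c).

The trace part of $T$ is $(\varphi r'/r-\frac12w-\varphi')g$, and
$\varphi r'/r-\frac12w-\varphi'\doteq-\frac r6-\frac r6+\frac r3=0$. The trace-free part is
$\varphi\sigma-\sib_1\doteq-\frac16(s^2\sigma-\psi)=-\frac16s\psi'$. Since
$|b|\lesssim\eps s$, we similarly have $6U/s\doteq-s^2\sigma+\psi+s\psi'=0$. Moreover
$|\varphi'+w|+|\sib_1|+|s\nabla\Omega|\lesssim\eps$. By the Cauchy-Schwarz inequality
the first line of \eqref{R} is $O(\eps\alpha^2)(P+\sqrt P\,\|s\psi'\|)$.

The right-hand side of \eqref{kell} is $O(\eps\alpha^2)$. In view of H2, the elliptic
estimate on the unit round sphere gives $\|k\|_{C^1}\lesssim\eps\alpha^2$. As
$\|s\chi-g\|\lesssim\sqrt P$, the second line of \eqref{R} is $O(\eps\alpha^2)P$.

The volume term in \eqref{flux} is $-\frac12\alpha^2(1+O(\eps))D$, and
$8\pi D\le\|\psi'\|\,\|s\psi'\|$. So the left-hand side of \eqref{TE} is bounded by a
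multiple of
\[
 \eps\alpha^2\big(E+\sqrt{EG}\big)\lesssim\eps\alpha\,(E+\alpha^2G)\,.
\]
This proves \eqref{TE}.\qed

\subsection{Proof of \eqref{TD}}

Recall that $D$ does not depend upon the normalisation. We choose $\Omega\equiv1$ on the
cone under consideration, and use \eqref{resc} to choose $\partial_u\Omega$ there so that
$k=0$. By \eqref{resc} and H3, passing to this normalisation multiplies $s$ and $dv$ by
$1+O(\eps)$, and changes $s\zeta$ by a negligible field. Hence \eqref{norms} remains true
up to factors $1+O(\eps)$.

\subsubsection{Bounds on $\chib$ and $f$}

The function $\kappa=r^2K$ satisfies $\kappa=1+O(\eps)$ and
$|\kappa'|\lesssim\eps\js^{-2}$. Equation \eqref{et} therefore gives
$r^2\thb_0=-s\kappa+O(\eps s^2\js^{-3/2})$. Next, \eqref{es} gives
$|(r\sib_0)'|\lesssim\eps\js^{-2}$, so that $|r\sib_0|\lesssim\eps$. From \eqref{ef} we
then obtain $|f_0''|\lesssim\eps s^{-1}\js^{-3/2}$, whence
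\[
 |f_0-\tfrac12|+|sf_0'|\le2\int_0^\infty t|f_0''|\,dt\lesssim\eps\,.
\]
Put $\lambda=1+\alpha s$ and $\mathring f=\frac12(1-\alpha^2s^2)$. Adding the terms
proportional to $\Lambda$, and using Lemma~\ref{L}(a), we find
\begin{equation}\label{sup}
 |f-\mathring f|+|sf'+\alpha^2s^2|+|s\thb+2\mathring f|+|s\sib|\lesssim\eps\lambda\,.
\end{equation}
We write $F_1\cong F_2$ if $(F_1-F_2)/\lambda$ is negligible. Since $\lambda$ is
non-decreasing, $F\cong0$ implies $HF\cong0$.

\subsubsection{An equation for $\psi$}

Let $\Theta=s\psi$ and $\Upsilon=\nabla_Y\Theta-fs^2\sigma+s^2\sib$. The field $\Upsilon$
vanishes at the vertex. When $\Upsilon'$ is calculated from \eqref{es} and \eqref{Ys}, the
terms $\TS[\nabla\zeta]$ cancel, leaving
\begin{equation}\label{Ups}
 \Upsilon'=(2-s\theta)s\sib-(2f+s\thb)s\sigma+2s^2\TS[\zeta\otimes\zeta]
   +[\nabla_L,\nabla_Y]\Theta\,.
\end{equation}
By \eqref{comm2}, Lemma~\ref{L}(a) and \eqref{sup},
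\[
 \big|[\nabla_L,\nabla_Y]\Theta\big|
  \lesssim|\zeta||\nabla\Theta|+\big(|\nabla\zeta|+|\sigma||\sib|\big)|\Theta|
  \lesssim\eps s|\zeta|+\eps\lambda|\psi|/s\,.
\]
The remaining terms are handled by Lemma~\ref{L} and \eqref{sup}. Thus $\Upsilon'\cong0$,
and so $\Upsilon/s\cong0$.

Now $\psi'=s\sigma-s^{-2}\Theta$ and $s^2\sigma'=s\psi''-2\psi/s$. Using \eqref{Ys} once
more,
\begin{align}
 s\nabla_Y\psi'={}&fs\psi''-2f\frac\psi s+\big(sf'-f-\tfrac12s\thb\big)s\sigma
   +s^2\TS[\nabla\zeta+\zeta\otimes\zeta]\nonumber\\
 &+\big(1-\tfrac12s\theta\big)s\sib-\frac\Upsilon s\,.\label{RWexact}
\end{align}
With \eqref{sup} and $s\sigma=\psi'+\psi/s$ this becomes
\begin{equation}\label{RWapprox}
 s\nabla_Y\psi'\cong fs\psi''-\alpha^2s^2\psi'-\frac\psi s+s^2\TS[\nabla\zeta]\,.
\end{equation}

\subsubsection{$dD/du$}

We have
\[
 8\pi\frac{dD}{du}=\int_{\cone_u}\big(2\psi'\cdot s\nabla_Y\psi'
    +s(\thb+f\theta)|\psi'|^2\big)dv\,.
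\]
In what follows $\approx$ denotes equality up to $O(\eps)(P+\alpha^2\|s\psi'\|^2)$. The
error in \eqref{RWapprox} contributes a term of this size, because
$\|\lambda\psi'\|\lesssim\sqrt P+\alpha\|s\psi'\|$.

We integrate by parts in $s$. The logarithmic derivative of the density of $dv$ is
$\theta-2/s=O(\eps/s)$. There are no boundary terms, since $\psi=O(s^3)$ and $\zeta=O(s)$
at the vertex, while $\psi=O(1)$, $\psi'=O(s^{-2}\ln s)$ and $\zeta=O(s^{-2})$ at infinity.

The first two terms of \eqref{RWapprox}, together with the variation of the measure, give
\[
 \int\big(f-sf'+s\thb-2\alpha^2s^2\big)|\psi'|^2dv
  \approx-\tfrac12\|\psi'\|^2-\tfrac12\alpha^2\|s\psi'\|^2\,.
\]
The third term gives $-\int s^{-1}(|\psi|^2)'\,dv\approx-\|\psi/s\|^2$. The same identity
shows that $\|s\sigma\|^2\approx\|\psi'\|^2+2\|\psi/s\|^2$.

For the fourth term, \eqref{ez} and Lemma~\ref{L}(b), (c) imply
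\[
 s\Div\psi'=s^2\Div\sigma-\Div\psi\doteq s^2\zeta'+2s\zeta\,.
\]
Integrating by parts, first on the spheres and then in $s$, we obtain
\[
 2\int s^2\psi'\cdot\nabla\zeta\,dv=-2\int s\zeta\cdot s\Div\psi'\,dv
  \approx-\int\big(s^3(|\zeta|^2)'+4s^2|\zeta|^2\big)dv\approx-\|s\zeta\|^2\,.
\]
Summing up,
\[
 8\pi\frac{dD}{du}\approx-\|s\zeta\|^2-\tfrac12\|s\sigma\|^2-\tfrac12\alpha^2\|s\psi'\|^2
  \approx-8\pi(E+\alpha^2G)\,.
\]
This is \eqref{TD}, and the proof of Theorem~\ref{Tmain} is complete.\qed

\subsection{Spacetimes with a smooth $\scri$}

Let $\alpha>0$. Near any point of a smooth $\scri$ a vacuum metric can be written in the
Fefferman-Graham form (cf., e.g., \cite[Section~2.2]{CI})
\begin{equation}\label{FG}
 \bg=(\alpha\tau)^{-2}\big(-d\tau^2+h_{ij}(\tau,y)dy^idy^j\big)\,,\qquad
 -2\le\tau<0\,,\quad|y|\le2\,.
\end{equation}
Here $h$ is smooth up to $\tau=0$, with $\partial_\tau h|_{\tau=0}=0$ and
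$h_{ij}(0,0)=\delta_{ij}$. The curve $p(u)=(-e^{-\alpha u},0)$ is a timelike geodesic, and
$h=\delta$ is de Sitter spacetime.

\begin{corollary}\label{Cglobal}
Let $\bg$ be a vacuum metric of the form \eqref{FG}, and let $0<\nu\le1$. There exist
$u_0\ge0$ and a normalisation satisfying {\rm H2} on $[u_0,\infty)$ such that \eqref{TM}
holds for all $u\ge u_0$. In particular
\[
 0\le M_\nu(u)\le e^{-\nu\alpha(u-u_0)/2}M_\nu(u_0)\,,\qquad
 \int_{u_0}^\infty\mathcal F\,du\le M_\nu(u_0)\,.
\]
One can take $u_0=0$ if $h$ is sufficiently close to $\delta$ in $C^\infty$.
\end{corollary}

By Friedrich's stability theorem \cite{Friedrich}, the last case includes the developments
of all sufficiently small perturbations of de Sitter Cauchy data.

\begin{proof}
Scale so that $\alpha=1$, and obtain $e_i$ by orthonormalising the $\partial_{y^i}$. The
dilation by $e^u$ moves $p(u)$ to $(-1,0)$ and replaces $h$ by
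$h(e^{-u}\tau,e^{-u}y)$. Fix a large $n$ and put $\eta(u)=e^{-u}\|h-\delta\|_{C^{n+1}}$. The
difference between the dilated $h$ and $\delta$, as well as its $u$-derivative, is
$O(\eta(u))$ in $C^n$. We choose $u_0$ so that $\eta(u_0)$ is small.

After the dilation the generators are null geodesics of a metric close to the Minkowski
one, and can be parameterised by $\tau\in[-1,0]$. Along them $ds/d\tau=c\,\tau^{-2}$, where
\[
 \frac{d\ln c}{d\tau}=\frac12\,\partial_\tau h_{ij}\,\frac{dy^i}{d\tau}\frac{dy^j}{d\tau}\,.
\]
This vanishes at $\tau=0$, so no logarithm arises in $s$. Hence $(1+s)^{-1}$ is a smooth
function of $(\tau,x)$, close to its de Sitter value $-\tau$.

Smooth dependence of solutions of ODEs upon their coefficients now gives H1. It also shows
that $\gamma^{(1)}-\rg$ and $\partial_u\gamma^{(1)}$, as functions of $((1+s)^{-1},x)$, are
$O(\eta(u))$ with as many derivatives as needed. The same holds for $Z_\infty$. This
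gives the bound on $\gamma^{(1)}$ in H3, with $\ell=1$.

The uniformising map of a metric on $S^2$, normalised to fix three points, depends smoothly
upon the metric \cite{AB,ES}. We thus obtain a Bondi normalisation $\Omega_*$ for which
$\ln\Omega_*$, $\partial_u\ln\Omega_*$ and $k$ are $O(\eta(u))$. Write
$\Omega=a\Omega_*$. By Section~\ref{srigid}, H2 is an ODE for the point $a$ of hyperbolic
space, and its right-hand side is $O(\eta(u))$ on the unit ball centred at $a=1$. Since
$\int_{u_0}^\infty\eta\,du=\eta(u_0)$, the solution with $a(u_0)=1$ exists for all
$u\ge u_0$ and satisfies $\ln a=O(\eta(u_0))$. So H3 holds for all $u\ge u_0$ with
$\eps=O(\eta(u_0))$, and Theorem~\ref{Tmain} applies.
\end{proof}

\section{The energy of linearised fields}\label{s5}

\subsection{The fluxes of $E$ and $G$}

We now consider linearised vacuum fields on de Sitter spacetime, with the asymptotic
behaviour assumed in \cite{CHMS}. In this section $r=s$, and $\sigma$, $\zeta$, $\psi$ are
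the linearised fields of the cone with vertex at $(u,r=0)$, viewed as tensors on
$(S^2,\rg)$. The symbols $E$, $D$, $G$ denote the quadratic parts of
\eqref{E}--\eqref{DG}. They are gauge invariant, because all light cones of the background
are shear-free. Integrals are taken with the measures $d\mu_{\rg}$ and $dr\,d\mu_{\rg}$.

Equation \eqref{ez} gives $r^2\zeta=\rn\cdot\psi$. On trace-free symmetric tensors
$2\TS[\rn(\rn\cdot\psi)]=(\Delta_{\rg}-2)\psi$. In terms of the positive operator
$\mathsf L=4-\Delta_{\rg}$ we therefore have
\[
 E=\frac1{16\pi}\int_{\cone_u}\Big(|\psi'|^2+\frac{\psi\cdot\mathsf L\psi}{r^2}\Big)\,,\quad
 D=\frac1{8\pi}\int_{\cone_u}r|\psi'|^2\,,\quad
 G=\frac1{16\pi}\int_{\cone_u}r^2|\psi'|^2\,.
\]
The linearisation of \eqref{Ups} is $\Upsilon=0$, and that of \eqref{RWexact} is the
Regge-Wheeler equation
\[
 2\partial_u\psi'=\big((1-\alpha^2r^2)\psi'\big)'-r^{-2}\mathsf L\psi\,.
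\]
Integrating from the vertex,
\[
 \partial_u\psi=\tfrac12(1-\alpha^2r^2)\psi'+n\,,\qquad
 n:=-\frac12\int_0^rt^{-2}\mathsf L\psi\,dt\,.
\]
For large $r$ we have $\psi=\psi_0+\psi_1/r+O(r^{-2})$ and $n\to n_\infty$. We insert the
formula for $\partial_u\psi$ into the derivatives of $E$ and $G$, and integrate by parts.
The terms of $16\pi\,dE/du$ which do not contain $\alpha$ add up to $-4\int n\cdot n'$. The
result is
\begin{align}
 \frac{dE}{du}&=-\frac{\alpha^2}2D
   -\frac1{32\pi}\int_{S^2}\big(4|n_\infty|^2+\alpha^2\psi_0\cdot\mathsf L\psi_0\big)\,,\label{linE}\\
 \frac{dG}{du}&=-\frac12D
   -\frac1{32\pi}\int_{S^2}\big(\psi_0\cdot\mathsf L\psi_0+\alpha^2|\psi_1|^2\big)\,.\label{linG}
\end{align}
Thus $E$ and $G$ are non-increasing, and no correction by $D$ is needed at this order.

\subsection{$\hat E_c=E-\alpha^2G$}

We use the Bondi gauge of \cite[Section~5.3]{CHMS}, adapted to the vertex of the cone under
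consideration. Write $\mathsf h_{AB}=r^{-2}h_{AB}$ and $\mathsf v_A=r^{-2}h_{uA}$, where
$h_{\mu\nu}$ is now the metric perturbation. Then $\sigma=\frac12\mathsf h'$. We recall from
\cite[Section~4.1]{CHMS} the equations
\begin{equation}\label{lineq}
 (r^4\mathsf v')'=r^2\rn\cdot\mathsf h'\,,\qquad
 r(r\partial_u\mathsf h)'=\tfrac12\big(r^2(1-\alpha^2r^2)\mathsf h'\big)'
    +\TS[\rn(r^2\mathsf v)']\,,
\end{equation}
and the asymptotics
\[
 \mathsf h=\frac{\mathsf h_1}r+O(r^{-3})\,,\quad
 \mathsf v=\mathsf v_0+\frac{\mathsf v_2}{r^2}+\frac{\mathsf v_3}{r^3}+O(r^{-4})\,,\quad
 2\TS[\rn\mathsf v_0]=-\alpha^2\mathsf h_1\,.
\]
With $\mathcal J=\int_{S^2}\mathsf v_0\cdot\mathsf v_3$, the renormalised canonical energy of
\cite[Section~5.4]{CHMS} is given by
\[
 64\pi\hat E_c=\int_{\cone_u}\big(r\partial_u\mathsf h\cdot(r\mathsf h)'
   -r\mathsf h\cdot(r\partial_u\mathsf h)'\big)
   -\int_{S^2}\mathsf h_1\cdot\partial_u\mathsf h_1+6\mathcal J\,.
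\]

One integration by parts turns this into
$32\pi\hat E_c=-\int_{\cone_u}\mathsf h\cdot r(r\partial_u\mathsf h)'+3\mathcal J$. We insert
\eqref{lineq} and integrate by parts on $\{r\le R\}$. The integral becomes
\begin{multline}\label{fp}
 \int_{r\le R}\Big(\tfrac12r^2(1-\alpha^2r^2)|\mathsf h'|^2+r^4|\mathsf v'|^2\Big)\\
 +\int_{r=R}\Big(r^2\mathsf v\cdot(\rn\cdot\mathsf h)-r^4\mathsf v\cdot\mathsf v'
   -\tfrac12r^2(1-\alpha^2r^2)\mathsf h\cdot\mathsf h'\Big)\,.
\end{multline}
The terms linear in $R$ must cancel, so only the finite parts are needed. That of the
boundary integral is $3\mathcal J$. The first equation in \eqref{lineq} gives
$r^3\mathsf v'=2\rn\cdot\psi$. Further,
\[
 \int_0^Rr^4|\sigma|^2dr=\int_0^Rr^2|\psi'|^2dr+R|\psi(R)|^2\,.
\]
So the finite part of the volume integral is
$32\pi(E-\alpha^2G)-4\alpha^2\int_{S^2}\psi_0\cdot\psi_1$. Finally, $\mathsf h_1=-2\psi_0$ and
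$\mathsf v_3=-\frac23\rn\cdot\psi_1$, which gives
$\mathcal J=\frac23\alpha^2\int_{S^2}\psi_0\cdot\psi_1$. The boundary contributions cancel, and
we have proved:

\begin{proposition}
For linearised fields on de Sitter spacetime,
\begin{equation}\label{Ec}
 \hat E_c=E-\alpha^2G
  =\frac1{16\pi}\int_{\cone_u}\Big((1-\alpha^2r^2)|\psi'|^2+\frac{\psi\cdot\mathsf L\psi}{r^2}\Big)\,.
\end{equation}
The functionals $E$ and $G$ are finite, non-negative and non-increasing, with fluxes given by
\eqref{linE} and \eqref{linG}.
\end{proposition}

\begin{remark}
The quadratised Trautman-Bondi mass $\frac12\delta^2m_{\rm TB}$ of \cite{CHMS} is the finite part
of the volume integral in \eqref{fp}, divided by $32\pi$. Our calculation thus gives
$\hat E_c=\frac12\delta^2m_{\rm TB}+\frac3{16\pi}\mathcal J$. In \cite[Section~5.6]{CHMS} the two
quantities are stated to be equal. The difference is the finite part of the boundary term
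$r^4\mathsf v\cdot\mathsf v'$, which appears to have been dropped there. It vanishes when
$\Lambda=0$.
\end{remark}

\begin{remark}
It is known that the de Sitter energy of linearised waves can be negative \cite{ABK}. Formula
\eqref{Ec} shows that this cannot be cured at $\scri$. Indeed, take characteristic data for which
$\psi$ is a fixed tensor harmonic times a function supported in $2<\alpha r<3$. By choosing rapidly
oscillating functions, one finds subspaces of arbitrarily large dimension on which \eqref{Ec} is
negative definite. The vanishing of finitely many expansion coefficients of the metric at infinity,
or of their $u$-derivatives, imposes only finitely many linear conditions on such data. Hence no
boundary term built from these coefficients, and vanishing with them, can make $\hat E_c$
non-negative.
\end{remark}

\appendix

\section{The structure equations}\label{app}

We indicate how the equations of Section~\ref{s2} are obtained in our conventions. The flows of $L$
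and $Y$ map spheres to spheres. So $[L,Y]$, $[L,X]$ and $[Y,X]$ are tangent to the spheres whenever
$X$ is. It follows that
\begin{align*}
 \bn_XL&=\chi X-\zeta(X)L\,,&\bn_XN&=\chib X+\zeta(X)N\,,\\
 \bn_LL&=0\,,&\bn_LN&=-\zeta\,,\\
 \bn_YL&=f'L+\Omega\zeta+\nabla\Omega\,,&\bn_YN&=-f'N+\nabla f-f\zeta\,,
\end{align*}
and that $[L,Y]=-2\Omega\zeta-\nabla\Omega$. Let $\chi_Y=\Omega\chib+f\chi$, and let $\mathbf R$ be
the curvature tensor of $\bg$. The Ricci identity gives
\begin{align*}
 \Lie_Y\chi&=\bg(\mathbf R(Y,\cdot)L,\cdot)+f'\chi+\chi\chi_Y
    +(\nabla+\zeta)\otimes(\Omega\zeta+\nabla\Omega)\,,\\
 \Lie_Y\chib&=\bg(\mathbf R(Y,\cdot)N,\cdot)-f'\chib+\chib\chi_Y
    +(\nabla-\zeta)\otimes(\nabla f-f\zeta)\,.
\end{align*}
The derivatives along $L$ are obtained by setting $(\Omega,f)=(0,1)$.

For a four-dimensional Einstein metric the tensors $\bg(\mathbf R(L,\cdot)L,\cdot)$ and
$\bg(\mathbf R(N,\cdot)N,\cdot)$ are trace-free. Orthogonal planes have the same sectional
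curvature, so that by the Gauss equation
\[
 \varrho:=\bg(\mathbf R(L,N)L,N)=K+\tfrac12\theta\thb-\sigma\cdot\sib\,.
\]
The symmetric part of $\bg(\mathbf R(L,\cdot)N,\cdot)$ equals $\frac12(\Lambda-\varrho)g$. Taking
traces and trace-free parts above yields \eqref{er}, \eqref{et}, \eqref{es}, \eqref{Yt} and
\eqref{Ys}.

Next, the one-form $\omega=\bg(\bn L,N)$ satisfies $\omega(L)=0$, $\omega(Y)=-f'$,
$\omega(X)=\zeta(X)$, and
\[
 d\omega(V_1,V_2)=\bg(\mathbf R(V_1,V_2)L,N)+\bg(\bn_{V_2}L,\bn_{V_1}N)-\bg(\bn_{V_1}L,\bn_{V_2}N)\,.
\]
Evaluating on $(L,Y)$ gives \eqref{ef}. Evaluating on $(L,X)$ and $(Y,X)$, and eliminating the
curvature by the Codazzi equations, gives \eqref{ez} and \eqref{Yz}.

Finally, on vectors tangent to the spheres $\nabla_L=\Lie_L+\chi$ and $\nabla_Y=\Lie_Y+\chi_Y$. The
operator $[\nabla_L,\nabla_Y]-\nabla_{[L,Y]}$ is an antisymmetric endomorphism. Taking antisymmetric
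parts shows that it is a linear combination of the commutator of $\chi$ with $\chi_Y$ and of the
antisymmetrised derivative of $[L,Y]$. On a cone with $\Omega\equiv1$ we thus have
\begin{equation}\label{comm2}
 [\nabla_L,\nabla_Y]\Theta=-2\nabla_\zeta\Theta+\nabla\zeta*\Theta+\sigma*\sib*\Theta\,.
\end{equation}

\end{document}
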